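# Deformation of solitons: response of the many-body ground state to weak external potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We carry the response theory of bright matter-wave solitons beyond mean field and beyond linear order. First, we calculate the exact linear response of the soliton shape for every particle number $N$ and every frequency. We bound the weight of all fragmentation channels, recover the mean-field kernel as the leading term, and obtain its first quantum correction explicitly. Second, we determine the shape of low-energy many-body states to all orders in the potential, up to shot noise. This holds for any bounded potential below a threshold that does not depend on $N$. Lattice potentials serve as an application.

**PACS** 03.75.Lm · 05.30.Jp · 02.30.Ik

## 1 Introduction

Attractive bosons in a wave guide form a bound state, the quantum soliton [1]. Its center of mass has been predicted to undergo Anderson localization in a disordered potential [2]. That prediction treats the soliton as a rigid body, so one needs to know how much the potential deforms it. Müller [3] answered this question in Gross-Pitaevskii (GP) theory and to first order in the potential, by means of a closed-form response kernel.

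Several results go beyond mean field. Calabrese and Caux [4] found the modulus of the density form factors, evaluated the two-fragment contributions to the translation-invariant structure factor, and noted that further channels are suppressed by powers of $1/N$. Castin [5] calculated equal-time correlations at fixed center of mass, and Holdaway et al. [6] the first-order energy shift in a harmonic trap. Weiss and Castin [7] obtained the internal response at leading order in $N$ and left its calculation at finite $N$ open. The first part of this paper solves that problem and derives a controlled expansion around the kernel of [3].

Linear response at fixed $N$ does not tell us how weak the potential must be. Compared with the internal gap, of order $|\mu|$, the total perturbation is small in norm only if $N|V|\ll|\mu|$. Mean-field theory suggests instead the criterion $|V|\ll|\mu|$. General theorems on the mean-field limit allow strong potentials, but have other restrictions. For trapped one-dimensional gases in the contact limit, Lewin et al. [8] bound the error in the energy per particle with a rate no better than $N^{-1/4}$. The rate $1/N$ is obtained in [9] for a unique, nondegenerate minimizer, which an infinite lattice does not have. In the second part, we prove the rate $1/N$ for every sufficiently weak bounded potential, together with a bound on the shape. Neither confinement, smoothness nor uniqueness is needed.

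## 2 Setting the stage

We consider $N\ge2$ bosons on the line with coupling constant $g=-c<0$. We set $\hbar$, the atomic mass and the soliton width $\xi=2/(Nc)$ to unity, so that $c=2/N$ and $|\mu|=1/2$. The Hamiltonian is

$$
H=H_0+\sum_jV(x_j),\qquad H_0=-\frac12\sum_j\partial_j^2-c\sum_{i<j}\delta(x_i-x_j).\tag{1}
$$

By Bose symmetry, it suffices to work in the sector $\Lambda=\{x_1<\dots<x_N\}$, where we normalize all states. With $b_j=(2j-N-1)/N$, an integration by parts gives

$$
\langle\Psi|H_0|\Psi\rangle=E_0+\frac12\sum_j\int_\Lambda|(\partial_j+b_j)\Psi|^2,\qquad E_0=-\frac{N^2-1}{6N}.\tag{2}
$$

The boundary terms reproduce the contact interaction because $b_{j+1}-b_j=c$.

The center of mass $X=\sum_jx_j/N$ separates from the internal Hamiltonian $H_{\rm int}$, which acts on functions of the gaps $x_{j+1}-x_j$. Its normalized ground state is [1]

$$
\Omega=c^{(N-1)/2}\,\Gamma(N)\,e^{-\sum_jb_jx_j}.\tag{3}
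$$

Section 3 treats the linear response of $\Omega$ by the Bethe ansatz. Section 4 starts again from (2) and treats the nonlinear response without using integrability. Section 5 specializes to lattices, and Sec. 6 concludes. Throughout, $C$ denotes numerical constants that may change from line to line.

## 3 Linear response for the many-body ground state

### 3.1 Density response

The shape of a quantum soliton is its density measured from $X$, described by the operators $\hat n_k=\sum_je^{ik(x_j-X)}$. At fixed $X$, write $V(X+x)=\sum_{k'}V_{k'}e^{ik'x}$. First-order perturbation theory gives

$$
\int dx\,e^{-ikx}\delta n(x)=-\sum_{k'}\chi_N(k,k')V_{k'},\qquad
\chi_N(k,k')=\langle\Omega|\hat n_k^\dagger\frac{2\Pi}{H_{\rm int}-E_0}\hat n_{k'}|\Omega\rangle,\tag{4}
$$

where $\Pi=1-|\Omega\rangle\langle\Omega|$.

The eigenfunctions of $H_0$ on $\Lambda$ are sums over permutations $P$,

$$
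\psi_z=\sum_PA_P\,e^{\sum_jz_{P_j}x_j},\qquad A_P=\prod_{i<j}\Big(1+\frac{c}{z_{P_i}-z_{P_j}}\Big).\tag{5}
$$

They describe $M$ fragments with sizes $\ell_1+\dots+\ell_M=N$ and real velocities $p_a$. Fragment $a$ contributes the exponents $z=ip_a+c(\frac{\ell_a+1}2-r)$, $r=1,\dots,\ell_a$.

These states are complete [10, Theorem 2]. In the normalization (5), and after removing the total momentum, the completeness relation reads $\Pi=\int d\sigma\,|\psi_z\rangle\langle\psi_z|$ with

$$
\int d\sigma=\sum_{M=2}^N\frac{c^{N-M}}{M!}\sum_{\ell_1+\dots+\ell_M=N}\int\prod_a\frac{dp_a}{2\pi\ell_a}\;2\pi\delta\Big(\sum_a\ell_ap_a\Big)
\prod_{a<b}\frac{4(p_a-p_b)^2+c^2(\ell_a-\ell_b)^2}{4(p_a-p_b)^2+c^2(\ell_a+\ell_b)^2}.\tag{6}
$$

The excitation energy is

$$
\Delta=\frac12\sum_a\ell_ap_a^2+\frac{c^2}{24}\Big(N^3-\sum_a\ell_a^3\Big)\ge\frac{N-1}{2N}.\tag{7}
$$

### 3.2 Transition amplitudes

We need $F(k)=\langle\Omega|\hat n_k|\psi_z\rangle$. Its modulus follows from [4] by a Galilean boost. For $k\ne k'$ the phase matters too, so we give a direct derivation.

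In the $l$th term of $\hat n_k$, translation invariance allows us to set $x_l=0$. The remaining factor $e^{-ikX}$ shifts every $z_j$ by $-ik/N$. For the states above, each exponential in (5) with $A_P\neq0$ is bounded on $\Lambda$. We can thus integrate over the gaps term by term and find $F(k)=c^{(N-1)/2}\Gamma(N)\,I(z-ik/N)$, where

$$
I(z)=\sum_{l=1}^N\sum_PA_P\prod_{j=1}^{l-1}\frac1{\frac c2j(N-j)+\Sigma_j}\prod_{j=1}^{N-l}\frac1{\frac c2j(N-j)-\Sigma'_j}.\tag{8}
$$

Here $\Sigma_j$ and $\Sigma'_j$ are the sums of the first and last $j$ entries of $(z_{P_1},\dots,z_{P_N})$.

We now use an identity known from the replica solution of the KPZ equation [11]. For $n$ variables,

$$
\sum_PA_P\prod_{j=1}^n\frac1{\Sigma_j-\frac c2j(j-1)}=\prod_{j=1}^n\frac1{z_j}.\tag{9}
$$

Induction on $n$ reduces it to

$$
\sum_lz_l\prod_{i\ne l}\Big(1+\frac c{z_i-z_l}\Big)=\sum_lz_l-\frac c2n(n-1),
$$

which is the residue theorem for the function $y\prod_i[1+c/(z_i-y)]$.

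Put $\beta=c(N-1)/2$. We apply (9) to the variables $\beta+z_j$ on the left of position $l$, and in reverse order to the variables $\beta-z_j$ on its right. The denominators in (8) then collapse to single factors $\beta\pm z_j$. The apparent simple poles at $z_i=z_j$ cancel because $I$ is symmetric. Also, $I$ stays bounded when one variable tends to infinity. Hence $I(z)\prod_j(\beta^2-z_j^2)$ is a polynomial of degree at most two in each variable.

Take distinct imaginary $z_j$ with $\sum_jz_j=0$. Then $F(0)=0$ by orthogonality, and $F'(0)=0$ because $\sum_j(x_j-X)=0$. The polynomial is therefore divisible by $(\sum_jz_j)^2$, which exhausts its degree.

The remaining constant is fixed by $z_j=-b_j$. In this case $\psi_z=N!\,e^{-\sum b_jx_j}$ is proportional to $\Omega$, and $\langle\Omega|\hat n_0|\Omega\rangle=N$. We obtain

$$
I(z)=-c^{N-1}\Gamma(N)\frac{(\sum_jz_j)^2}{\prod_j(\beta^2-z_j^2)}.\tag{10}
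$$

Inserting the exponents of the fragments gives

$$
F(k)=\frac{c^{3(N-1)/2}\,\Gamma(N)^2\,k^2}{\prod_aD_{\ell_a}(p_a-k/N)},\qquad
D_\ell(t)=\prod_{r=0}^{\ell-1}\Big[t^2+c^2\Big(\frac{N-\ell}2+r\Big)^2\Big].\tag{11}
$$

### 3.3 Exact response kernel

The amplitudes (11) are real, and (6) is invariant under $p_a\to-p_a$. Equation (4) therefore becomes

$$
\boxed{\;\chi_N(k,k')=k^2k'^2\,c^{3(N-1)}\,\Gamma(N)^4\int d\sigma\,\frac2\Delta\prod_a\frac1{D_{\ell_a}(p_a-k/N)\,D_{\ell_a}(p_a-k'/N)}\;}\tag{12}
$$

This is our first main result. It is exact for every $N\ge2$ and consists of finitely many integrals of positive rational functions. In real space, each amplitude (11) becomes a finite sum of decaying exponentials, which can be integrated against any bounded potential.

Other functions of $H_{\rm int}$ are obtained by replacing the factor $2/\Delta$. The choice $2\Delta/[\Delta^2-(\omega+i0)^2]$ gives the response at frequency $\omega$. The choice $\delta(\omega-\Delta)$ gives the internal dynamic structure factor asked for in [7, Sec. III E].

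### 3.4 Weight of the fragmentation channels

The number of channels in (12) grows faster than any power of $N$. Estimating them one at a time therefore does not control the limit $N\to\infty$.

Let $S_m(k)$ be the part of $\int d\sigma\,F(k)^2$ in which the largest fragment has $N-m$ atoms. We label this fragment $a=1$, at the cost of a factor of at most $M$. All others have $\ell_a\le N/2$. With $R_\ell=\Gamma(\frac{N+\ell}2)/\Gamma(\frac{N-\ell}2)$, we have

$$
D_\ell(t)\ge c^{2\ell}R_\ell^2\,(1+t^2).
$$

We bound the last product in (6) by one, eliminate $p_1$ with the delta function, and use $\int dt\,(1+t^2)^{-2}=\pi/2$ for the other velocities. This gives

$$
S_m\le\frac{k^4}{c^4(N-m)^2}\Big[\frac{\Gamma(N)}{R_{N-m}}\Big]^4\sum_M\frac1{(M-1)!}\sum_{\substack{\ell_2+\dots+\ell_M=m\\ \ell_a\le N/2}}\;\prod_{a\ge2}\frac N{8\ell_aR_{\ell_a}^4}.\tag{13}
$$

Three estimates finish the job. First, Stirling's formula, the inequality $\Gamma'/\Gamma\le\ln$ and the concavity of the logarithm give

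$$
\Big[\frac{\Gamma(N)}{R_{N-m}}\Big]^4=\Big[\frac{\Gamma(m/2)\,\Gamma(N)}{\Gamma(N-m/2)}\Big]^4\le\frac C{m^2}\Big[\frac m{2e}\Big(N-\frac m4\Big)\Big]^{2m}.
$$

Second, pairing the factors of $R_\ell$ from both ends shows that, for $\ell\le N/2$,

$$
R_\ell^2\ge\Big[\frac{(N-1)^2-(\ell-1)^2}4\Big]^\ell\ge\Big[\frac{3(N-1)^2}{16}\Big]^\ell .
$$

Thus $\prod_{a\ge2}R_{\ell_a}^{-4}\le e^4[256/(9N^4)]^m$.

Third, the remaining sum is at most the coefficient of $y^m$ in $(1-y)^{-N/8}$. This is at most $y^{-m}(1-y)^{-N/8}$ for $0<y<1$, and we choose $y=8\tau/(1+8\tau)$ with $\tau=m/N$.

Since $m(N-m)\ge N/2$, we arrive at $S_m\le Ck^4N^2B(\tau)^m$ with

$$
B(\tau)=\frac{64}{9e^2}\Big[\big(\tau+\tfrac18\big)\big(1-\tfrac\tau4\big)^2\Big]\Big[\tau(1+8\tau)^{1/(8\tau)}\Big].
$$

Both brackets increase on $(0,1]$, as their logarithmic derivatives show. Hence $B\le B(1)=3^{9/4}/(2e^2)<0.81$. The second bracket is at most $e\tau$, so also $B\le2\tau$. Consequently,

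$$
S_m(k)\le Ck^4N^2\min\Big(\frac{2m}N,\,0.81\Big)^m,\qquad\sum_{m>r}S_m(k)\le C_r\,k^4N^{1-r}.\tag{14}
$$

By (7) and the Cauchy-Schwarz inequality, keeping only the channels $m\le r$ changes $\chi_N$ by at most $8C_rk^2k'^2N^{1-r}$. This holds for all $N$, $k$ and $k'$.

### 3.5 Mean-field limit and first quantum correction

According to (14), the channels $m=1,2$ determine $\chi_N$ up to $O(1/N)$. We keep $k,k'$ in a bounded range and define

$$
\gamma_1(y)=\operatorname{sech}\frac{\pi y}2,\qquad\gamma_2(y)=\frac{\pi y/2}{\sinh(\pi y/2)}.
$$

For $m=1$ and $N\ge3$, let $t$ be the velocity of the ejected atom relative to the remainder. The contribution to (12) is exactly

$$
\frac{N^5k^2k'^2}{\pi(N-1)^6}\int dt\,\frac{t^2+(1-2/N)^2}{(1+t^2)^2}\prod_{\kappa=k,k'}\frac{g_N(t+\kappa)}{1+[t-\kappa/(N-1)]^2},\tag{15}
$$

where

$$
g_N(y)=\frac{\pi\Gamma(N)^2}{\Gamma(N-\frac12)^2}\prod_{r=0}^{N-2}\Big[1+\frac{y^2}{(2r+1)^2}\Big]^{-1}=\pi N\gamma_1(y)\Big[1+\frac{y^2-3}{4N}\Big]+O(1/N).
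$$

To obtain this expansion, compare with the infinite product for $\gamma_1$. The omitted factors equal $1-y^2/(4N)+O((1+y^4)/N^2)$ for all real $y$. For large $N$, the retained factors decay faster than any prescribed power of $y$. The remainder inherits this decay, so we may expand (15) under the integral.

For $m=2$, consider first two free atoms with velocities $p,p'$, and put $t=p+p'$. The large fragment now produces the truncated product for $\gamma_2$. To leading order,

$$
d\sigma\,F(k)F(k')=\frac{dp\,dp'}{2\pi^2}\,\frac{k^2k'^2\,\gamma_2(t+k)\gamma_2(t+k')}{Y^2},\qquad\Delta=\frac U2,
$$

with $Y=(1+p^2)(1+p'^2)$ and $U=2+p^2+p'^2$.

The integrated error is $O(1/N)$ by the same argument. The only factor that does not converge uniformly is $1-c^2/[(p-p')^2+c^2]$ from (6), and its deviation from one has integral $\pi c=O(1/N)$. The other channel with $m=2$, the ejection of a dimer, is the term $M=2$ of (13) and is also $O(1/N)$.

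At fixed $t$, put $\lambda=\sqrt{t^2+4}$, so that $4Y=U^2-2t^2U+t^2\lambda^2$. Partial fractions in $U$ reduce the integral over $p$ to

$$
\int dp\,\Big\{\frac1U,\ \frac1Y,\ \frac UY,\ \frac1{Y^2},\ \frac U{Y^2}\Big\}=\pi\Big\{\frac1\lambda,\ \frac2{\lambda^2},\ 2,\ \frac{\lambda^2+16}{\lambda^6},\ \frac{\lambda^2+8}{\lambda^4}\Big\},
$$

with the result

$$
J(t)=\int\frac{dp}{UY^2}=\pi\,\frac{\lambda^4+4\lambda^3+32\lambda^2+128\lambda+128}{\lambda^8(\lambda+2)^2}.\tag{16}
$$

Collecting all terms, we find

$$
\boxed{\;\chi_N(k,k')=k^2k'^2\big[N K_0(k,k')+K_1(k,k')+O(1/N)\big]\;}\tag{17}
$$

with

$$
K_0=\pi\int dt\,\frac{\gamma_1(t+k)\gamma_1(t+k')}{(1+t^2)^3},\tag{18}
$$

$$
\begin{aligned}
K_1={}&\pi\int dt\,\frac{\gamma_1(t+k)\gamma_1(t+k')}{(1+t^2)^3}\Big[\frac92+\frac{(t+k)^2+(t+k')^2}4+\frac{2t(k+k')-4}{1+t^2}\Big]\\
&+\frac2{\pi^2}\int dt\,\gamma_2(t+k)\gamma_2(t+k')\,J(t).
\end{aligned}\tag{19}
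$$

We show below that $K_0$ is the canonical mean-field response of [3]. The kernel $K_1$ is its first quantum correction.

## 4 Nonlinear response at any particle number

Let $V$ now be any measurable function with $v=\sup|V|\le v_0$, where $v_0$ is a small numerical constant. All constants in this section are independent of $N$ and $V$.

A single distant atom can displace the center of mass arbitrarily. We therefore locate the soliton by its median, $q=x_{\lceil N/2\rceil}$.

### 4.1 Mean-field shape to all orders

The GP density with median $q$ is $(N/2)\varphi_q^2$, where

$$
-\tfrac12\varphi_q''-\varphi_q^3+V\varphi_q=\mu_\pm\varphi_q\quad(x\gtrless q),\qquad\int_{-\infty}^q\varphi_q^2=\int_q^\infty\varphi_q^2=1.\tag{20}
$$

The two multipliers $\mu_\pm$ enforce the two constraints. The energy per particle is

$$
e(q)=\frac12\int dx\,\Big(\frac12\varphi_q'^2-\frac12\varphi_q^4+V\varphi_q^2\Big).
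$$

We put the origin at $q$ and drop the index where possible. For $V=0$, the solution is $\varphi=\operatorname{sech}x$ with $\mu_\pm=-1/2$.

Equation (20) defines a polynomial map from $(\varphi,\mu_+,\mu_-)\in W^{2,1}\times\mathbb R^2$ to $L^1\times\mathbb R^2$. Here $W^{2,1}$ is the space of functions with $\varphi,\varphi',\varphi''$ integrable. The linearization at $V=0$ has Fredholm index zero, and an element of its kernel obeys

$$
\big(-\tfrac12\partial_x^2-3\operatorname{sech}^2x+\tfrac12\big)\delta\varphi=\delta\mu_\pm\operatorname{sech}x .
$$

Projecting on the translation mode $\operatorname{sech}'x$ gives $\delta\mu_+=\delta\mu_-$. Then $\delta\varphi$ equals $-\delta\mu_+(1-x\tanh x)\operatorname{sech}x$ plus a multiple of that mode, and the two constraints make both terms vanish. The linearization is thus invertible. By the analytic implicit function theorem, (20) has a locally unique solution, given by a convergent power series in $V$ for $v\le v_0$.

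Moreover, $\varphi_q$ solves the problem with median $q+\delta q$ up to an error $O(\delta q)$ in $L^1\times\mathbb R^2$. Hence $\varphi_q$ depends on $q$ in a Lipschitz manner in $W^{2,1}\subset C^1$. Since $\varphi_q''$ is bounded, $\varphi_q'(q)/\varphi_q(q)$ is Lipschitz too.

Define

$$
\rho=\varphi^2,\qquad s_q(x)=\int_0^x\rho,\qquad a=1-s_q,\qquad\Phi=\frac{\varphi'}\varphi+s_q .
$$

The function $\Phi$ vanishes for $V=0$. We need the uniform bounds

$$
|s_q-\tanh x|+|\Phi|+|\Phi'|\le Cv,\qquad\quad\rho\le3a\le Ce^{-x}\quad(x>0).\tag{21}
$$

To prove them, note that $\varphi$ is a zero-energy eigenfunction in a potential $\frac12-\operatorname{sech}^2x+O(v)$. The unperturbed spectrum is $\{0\}\cup[\frac12,\infty)$, so $\varphi$ is the positive ground state.

For $x\ge2$ this potential is positive, and hence $\varphi$ decreases. Integrating the derivative of the Wronskian of $\varphi$ and $\operatorname{sech}x$ gives

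$$
\Big|\frac{\varphi'}\varphi+\tanh x\Big|\le Cv\int_x^\infty dy\,\frac{\varphi(y)\operatorname{sech}y}{\varphi(x)\operatorname{sech}x}\le Cv .
$$

The same bound holds for $x\le-2$ by reflection, and for $|x|\le2$ by closeness in $C^1$. Closeness in $L^2$ then controls $s_q$ and $\Phi$, and (20) controls $\Phi'$. The last part of (21) follows from $\rho'/\rho=-2\tanh x+O(v)$.

Two combinations will be useful:

$$
\eta=\rho-1+s_q^2,\qquad Z=V-\tfrac12\Phi'-\tfrac12\Phi^2=\mu_\pm+\tfrac12\rho-\Phi s_q+\tfrac12s_q^2 .
$$

The last equality is (20). Differentiating gives the exact relations

$$
\eta'=2\Phi\rho,\qquad Z'=-s_q\Phi'\quad(x\ne0).\tag{22}
$$

Let us identify the first term of the series. Suppose, as in [3], that there is no net force, so that $\mu_+=\mu_-$ to first order. We linearize (22) and the definition of $\eta$, and substitute

$$
\Phi'=2y_1\cosh x,\qquad\eta=y_2\operatorname{sech}x,\qquad\delta s_q=-(y_3\operatorname{sech}x)' .
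$$

The equations become $y_1''-y_1=V''\operatorname{sech}x$, $\;y_2''-y_2=4y_1$ and $y_3-y_3''=y_2$. Up to a translation, the density shift is therefore

$$
\delta n=-2N\,\partial_x^2\Big[\operatorname{sech}x\;(1-\partial_x^2)^{-3}\big(V''\operatorname{sech}x\big)\Big].\tag{23}
$$

This solves the same linear problem as the canonical deformation of [3], in a factorized form that is also implicit in [7, Eq. (85)]. Its Fourier transform is the term $K_0$ of (17), as announced.

### 4.2 Lower bound on the many-body energy

Let $A_j$ be bounded functions on $\Lambda$, each Lipschitz in $x_j$, with $A_j=A_{j+1}$ whenever $x_j=x_{j+1}$. We expand $|(\partial_j+b_j-A_j)\Psi|^2\ge0$ and integrate by parts. Together with (2), this gives the vector-field form of Barta's inequality [12],

$$
H\ge E_0+\sum_j\Big[V(x_j)+b_jA_j-\tfrac12\partial_jA_j-\tfrac12A_j^2\Big].\tag{24}
$$

As in the theory of rank-based diffusions [13, 14], we describe a configuration by its counting function

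$$
s(x)=-1+\frac2N\,\#\{j:x_j\le x\}.
$$

Since $s^2$ jumps by $4b_j/N$ at $x_j$, any Lipschitz function $A(x)$ satisfies

$$
\sum_jb_jA(x_j)=\frac N4\int dx\,A'\,(1-s^2).\tag{25}
$$

The deviation from the mean-field shape is $u=s-s_q$. It obeys $|u(0^\pm)|\le2/N$.

Try first $A_j=\Phi_q(x_j)$. Then $\partial_jA_j=\Phi'(x_j)$ for every atom except the median one. For that atom, $\partial_jA_j=O(1)$ by the Lipschitz property found above. The sum in (24) therefore equals

$$
\frac N2\int_{x\neq0}Z\,ds+\frac N4\int\Phi'(1-s^2)\,dx+O(1).
$$

Insert $s=s_q+u$. By (22), we have $\int Z\,du=\int s_q\Phi'u\,dx+O(1/N)$, so the terms linear in $u$ cancel. The terms without $u$ are

$$
\frac N2\int\big(V-\tfrac12\Phi^2\big)\rho-\frac N4\int\Phi'\eta=\frac N2\int\big(V+\tfrac12\Phi^2\big)\rho=N\big[e(q)+\tfrac16\big].
$$

In the last step we used $\int\Phi^2\rho=\int(\varphi'^2-\rho^2)+2/3$. The right-hand side of (24) is thus

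$$
Ne(q)-\frac N4\int\Phi'u^2\,dx+O(1).\tag{26}
$$

The quadratic term has no definite sign, and $\Phi'$ need not decay. We must compensate it even for configurations in which many atoms have left the soliton.

### 4.3 Rigidity of the shape

To this end we take $A_j=\Phi(x_j)-\Theta(x_j)$, with a field $\Theta$ that depends on the configuration. We construct it for $x>0$, where $0\le s\le1$. The other half-line is treated by reflection.

Split $u=f-h$ according to

$$
f=\max(u,-a),\qquad h=\max(1-s-2a,\,0),\qquad G=\tfrac12f^2+ah .
$$

Thus $h$ counts excess atoms in the tail. We have $|f|\le a$, with equality where $h>0$. Also $u^2=2G+h^2$ and $fu\ge G$. As a function of $u$ and $a$, the quantity $G$ is convex in $u$, with $\partial_uG=f$ and $\partial_aG=h$. The function $h$ vanishes at $0$ and at large $x$, and can increase only at a rate of at most $2\rho$.

With a small constant $\varepsilon>0$, define

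$$
w=e^{-x/2}\cosh x,\qquad\Theta(x)=\varepsilon\int_0^xwf\,dy,\qquad Q=\int_0^\infty wG\,dx.\tag{27}
$$

The weight satisfies $\frac12e^{x/2}\le w\le e^{x/2}$. By (21), it also satisfies $s_qw-w'\ge w/4$ for small $v_0$.

Moving $x_j$ does not change $f$ on $(0,x_j)$. Hence $\partial_j\Theta(x_j)=\Theta'(x_j^-)$, and the field is admissible in (24). By (25) and $\eta'=2\Phi\rho$, it adds $NT/4$ to (26), where

$$
T=\int\Theta'(x^-)\,du+\int\Theta'(s+s_q)u\,dx+2\int\Phi\Theta\,du-\int\Theta^2ds.\tag{28}
$$

From here on, integrals in this subsection run over $x>0$.

The first two terms of (28) provide the restoring energy. Between atoms, we have $d(wG)\le w'G\,dx+wf\,du$, because $a$ decreases. At an atom, convexity bounds the jump of $wG$ by $(2/N)\,w\,[f(x_j^-)+\delta f_j]$, where $\delta f_j\le\min(2/N,2a)$ is the jump of $f$.

This jump vanishes unless $a(x_j)>(N-j)/N$. Since $w\le Ca^{-1/2}$, it follows that

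$$
\sum_jw(x_j)\,\delta f_j\le\frac CN\sum_{j<N}\sqrt{\frac N{N-j}}+C\le C .
$$

Also $G(0^+)\le2/N^2$, and $wG$ vanishes at infinity. Integrating $d(wG)$, we obtain

$$
\int\Theta'(x^-)\,du+\int\Theta'(s+s_q)u\,dx\ \ge\ \varepsilon\int(s_qw-w')G\,dx-\frac CN\ \ge\ \frac\varepsilon4Q-\frac CN.\tag{29}
$$

For the other terms we use $\int wf^2\le2Q$, $\int wah\le Q$, and Hardy's inequality $\int\Theta^2e^{-x/2}\le16\int\Theta'^2e^{-x/2}$. They give

$$
|\Theta|\le C\varepsilon,\qquad\int\frac{\Theta^2+\Theta'^2}w\,dx\le C\varepsilon^2Q,\qquad\int\big(|\Theta f|+|\Theta'f|+|\Theta'|h\big)\,dx\le C\varepsilon Q.\tag{30}
$$

Because $1-s\le2a+h$ and $a\le C/w$, the last term of (28) obeys

$$
\int\Theta^2ds=2\int\Theta\Theta'(1-s)\,dx\le C\varepsilon^2Q .
$$

For the third term, the limit on the growth of $h$ implies $|dh|\le-dh+12|f|\,dx$. Therefore $\int|\Theta||dh|\le\int(|\Theta'|h+12|\Theta f|)\,dx$, and

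$$
\Big|\int\Phi\Theta\,du\Big|\le\int|(\Phi\Theta)'f|\,dx+Cv\int|\Theta||dh|\le Cv\varepsilon Q .
$$

Finally, the total variation of $h^2$ is twice its total increase, and hence at most $8\int h\rho\le CQ$. The indefinite term of (26) thus satisfies

$$
\Big|\int\Phi'u^2dx\Big|\le2\int|\Phi'|G\,dx+\Big|\int\Phi\,d(h^2)\Big|\le CvQ .
$$

Altogether, each half-line adds at least $\frac N4(\frac\varepsilon4-C\varepsilon^2-Cv)Q-C$ to $Ne(q)$. We fix first $\varepsilon$ and then $v_0$ so small that the bracket exceeds $\varepsilon/8$.

### 4.4 Energy and shape of low-lying states

Since $|u|\le1$ and $a\le1$, we have $G\ge au^2/2\ge\rho u^2/6$. Thus $Q$ controls the mean-square (Cramér-von Mises) distance between the actual and the mean-field distribution of atoms,

$$
d^2=\int_{-\infty}^\infty dx\,\varphi_q^2\,(s-s_q)^2 .
$$

We have proved our second main result. There are positive numerical constants $v_0$, $c_0$ and $C$ such that, for all $N\ge2$ and all $V$ with $\sup|V|\le v_0$,

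$$
\boxed{\;H\ \ge\ Ne(q)+c_0N\,d^2-C\;}\tag{31}
$$

Here $q$ and $d^2$ act as multiplication operators.

Conversely, the product state built from $\varphi_q/\sqrt2$ has energy $Ne(q)+\frac14\int\varphi_q^4$. Let $E_N$ be the bottom of the spectrum of $H$, and let $e_*=\inf_qe(q)$. For every state with $\langle H\rangle\le E_N+W$, it follows that

$$
\Big|\frac{E_N}N-e_*\Big|\le\frac CN,\qquad\big\langle e(q)-e_*\big\rangle+\big\langle d^2\big\rangle\le C\,\frac{1+W}N.\tag{32}
$$

Applying (31) to arbitrary product states and letting $N\to\infty$ shows that $e_*$ is the global GP minimum. Since energy is conserved, the second bound in (32) holds at all times.

The power series for $s_q$ converges uniformly in $x$ and $q$. If it is truncated at order $r$, it predicts the counting function measured in a single run with a root-mean-square error of at most

$$
(Cv)^{r+1}+C\sqrt{(1+W)/N},
$$

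in the norm defining $d$. The second term is of the order of shot noise. The case $r=1$ justifies mean-field linear response for the many-body problem when $N^{-1/2}\ll|V/\mu|\ll1$, however large $N|V/\mu|$ may be.

## 5 Special case: Lattice potential

### 5.1 Energy shift

Consider $V(x)=-V_0\cos kx$. The bounds (31) and (32) hold for $|V_0|\le v_0$, uniformly in $k$, although the lattice has infinitely many equivalent minima.

At fixed $N$ and $X$, the internal energy changes to second order by

$$
\delta E(X)=-V_0\,n_0(k)\cos kX-\frac{V_0^2}4\big[\chi_N(k,k)+\chi_N(k,-k)\cos2kX\big].\tag{33}
$$

Here $n_0(k)=N\prod_{j=1}^{N-1}[1+k^2/(4j^2)]^{-1}$ is the known unperturbed profile [4], which also follows from (10).

The first term is the rigid-body potential. By (12), $\chi_N(k,-k)>0$ for all $N$ and all $k\ne0$. The deformation thus always generates a second harmonic that favors the extrema of the lattice over its slopes.

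### 5.2 Harmonic limit

As $k\to0$ with $V_0k^2=\omega_0^2$ fixed, the second-order energy at $X=0$ becomes $-\alpha_N\omega_0^4/2$. The polarizability is $\alpha_N=\lim_{k\to0}\chi_N(k,k)/k^4$.

The integrals we need follow by differentiation with respect to $b$ from

$$
\int\frac{\gamma_1(t)^2\,dt}{t^2+b^2}=\frac2{\pi b}\,\psi'\Big(\frac{1+b}2\Big),\qquad\int\frac{\gamma_2(t)^2\,dt}{t^2+4b^2}=\pi\Big[b\,\psi'(b)-1-\frac1{2b}\Big],
$$

where $\psi'$ is the trigamma function. Equations (17)–(19) then give

$$
\alpha_N=\frac{3N}8\big[2\zeta(2)+2\zeta(3)+\zeta(4)\big]+\zeta(2)+\zeta(3)-\frac{\zeta(5)}2+\frac2{\pi^2}\int dt\,\gamma_2^2J+O(1/N).\tag{34}
$$

The zeta terms amount to about $2.54N+2.33$, and the remaining integral is positive. At large $N$, the quantum soliton is therefore softer than its mean-field counterpart.

### 5.3 Two checks

For $N=2$, the kernel (12) gives

$$
\alpha_2=\frac1{2\pi}\int dp\,\frac{p^2}{(p^2+\frac14)^6}=7 .
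$$

This can be verified directly. With $y=x_2-x_1$, the perturbation is $\omega_0^2y^2/4$. Writing the state as $(1-\omega_0^2\theta)\Omega$ leads to $-\theta''+\theta'=(y^2-2)/4$ with $\theta'(0)=0$. Hence $\theta'=(y^2+2y)/4$ and $\alpha_2=2\int_0^\infty\theta'^2e^{-y}dy=7$.

For large $N$, we use the energy-weighted sum rule

$$
\lim_{k\to0}\frac1{k^4}\int d\sigma\,\Delta\,F(k)^2=\frac12\Big\langle\sum_j(x_j-X)^2\Big\rangle=\frac N4\sum_{j=1}^{N-1}\frac1{j^2}=\frac{\pi^2N}{24}-\frac14+O(1/N).
$$

With the weights of Sec. 3.5, the channel $m=1$ contributes $\pi^2N/24+1/4-\zeta(3)/2$. The channel $m=2$ contributes $[\zeta(3)-1]/2$. The terms in $\zeta(3)$ cancel, and the sum rule holds at both orders.

## 6 Concluding remarks

We have removed the two approximations behind the mean-field response kernel of [3]. At linear order, (12) gives the exact response of the quantum soliton, and (17) gives the first quantum correction with a controlled remainder. Beyond linear order, (31) shows that low-energy many-body states follow the full nonlinear GP shape up to shot noise. The small parameter is $\sup|V|/|\mu|$, with no factor of $N$.

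These results have limits. The expansion (17) is established for bounded wave vectors, whereas (12) and (14) hold for all of them. We have not computed the numerical values of $v_0$, $c_0$ and $C$. The shape bound (32) resolves the deformation only for states with $1+W\ll Nv^2$.

Finally, an intact shape does not imply that the center of mass stays coherent, so (31) does not prove Anderson localization of the soliton. The amplitudes (11) give the exact coupling of the intact soliton to every fragmentation channel and provide a starting point for that problem.
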